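\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ba}{{\mathbb{N}^{\mathbb{N}}}}
\newcommand{\Ca}{{2^{\mathbb{N}}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\lew}{\le_{\mathrm W}}
\newcommand{\ltw}{<_{\mathrm W}}
\newcommand{\eqw}{\equiv_{\mathrm W}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\wCB}{\mathsf{wCB}}
\newcommand{\PK}{\mathsf{PK}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\wList}{\mathsf{wList}}
\newcommand{\ScList}{\mathsf{ScList}}
\newcommand{\wScList}{\mathsf{wScList}}
\newcommand{\ScCount}{\mathsf{ScCount}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\En}{\mathsf{En}}
\newcommand{\Card}{\mathsf{Card}}
\newcommand{\mlim}{\mathsf{lim}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\str}[1]{\langle #1\rangle}
\DeclareMathOperator{\sca}{sc}
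\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{The Cantor-Bendixson theorem in the Weihrauch lattice:\\ a dichotomy for Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the Weihrauch degree of the Cantor-Bendixson theorem depends on the underlying Polish space. Listing and counting the scattered part of a closed subset of Baire space is enough to compute the full decomposition in any computable Polish space. The decomposition in a given space reduces to the one in Cantor space exactly when the space is $\sigma$-compact. Up to a hyperarithmetical oracle, it is as strong as the one in Baire space exactly when the space contains a hyperarithmetical closed copy of Baire space. Thus uncountable Polish spaces give exactly two continuous Weihrauch degrees, and we prove the same dichotomy for five listing and counting problems. Without oracles, every countable partial order occurs between the two extremes. These results answer six questions of Cipriani, Marcone and Valenti.
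\end{abstract}

\tableofcontents

\section{Introduction}

The Cantor-Bendixson theorem splits a closed subset $A$ of a Polish space $\X$ into a perfect set, the \emph{kernel} of $A$, and a countable set, the \emph{scattered part} of $A$. It gives rise to a computational problem $\CB_\X$: from $A$, produce the kernel, a list of the scattered part, and the cardinality of the scattered part. The three components are denoted by $\PK_\X$, $\wScList_\X$ and $\ScCount_\X$. The first two together form $\wCB_\X$, and the last two form $\ScList_\X$. We ask how the strength of these problems depends on $\X$.

The comparison of Weihrauch reducibility with reverse mathematics goes back to Gherardi and Marcone \cite{GM}. Kihara, Marcone and Pauly \cite{KMP} took it to the level of $\mathsf{ATR}_0$. Hirst \cite{Hir} showed that finding the perfect kernel of a tree is equivalent to $\widehat{\WF}$, the counterpart of $\boldsymbol\Pi^1_1$-comprehension. Cipriani, Marcone and Valenti \cite{CMV} then analyzed the theorem for closed sets. Writing $\CB$ for the version for trees, their central result \cite[Theorem 4.35]{CMV} is
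\begin{equation}\label{chain}
\CB_\Ca\eqw\PK_\Ba\eqw\wCB_\Ba\ltw\ScList_\Ba\lew\CB_\Ba\ltw\CB .
\end{equation}
For rich spaces, those containing a computable copy of $\Ca$, they proved that $\CB_\X\eqw\CB_\Ca$ if $\X$ is \emph{computably} $\sigma$-compact, and that $\CB_\Ba\lew\CB_\X$ if $\X$ contains a \emph{computable} closed copy of $\Ba$. They asked whether the one non-strict reduction in \eqref{chain} reverses, and whether $\CB_\X$ can lie strictly above $\CB_\Ba$.

We answer both questions and turn the two sufficient conditions into characterizations.

\begin{theorem}\label{main}
Let $\X$ be a computable Polish space.
\begin{enumerate}[(i)]
\item $\CB_\X\lew\ScList_\Ba$. In particular $\ScList_\Ba\eqw\CB_\Ba$.
\item $\CB_\X\lew\CB_\Ca$ iff $\X$ is $\sigma$-compact.
\item $\CB_\X\eqw\CB_\Ba$ holds relative to some hyperarithmetical oracle iff $\X$ contains a hyperarithmetical closed copy of $\Ba$.
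\item If $\X$ is rich, then $\mlim*\CB_\X\eqw\mlim*\PK_\X\eqw\CB$.
\end{enumerate}
Moreover, every countable partial order embeds into the degrees $\CB_\X$, with $\X$ rich, that lie strictly between $\CB_\Ca$ and $\CB_\Ba$.
\end{theorem}

The intermediate degrees disappear under continuous reducibility $\lew^c$, which makes sense for all Polish spaces. Below, $\wList_\X$ and $\List_\X$ are the restrictions of $\wScList_\X$ and $\ScList_\X$ to countable sets.

\begin{theorem}\label{dichotomy}
Let $\F$ be one of $\CB$, $\ScList$, $\ScCount$, $\wScList$, $\List$, $\wList$. Then $\F_\Ca\ltw^c\F_\Ba$, and for every uncountable Polish space $\X$,
\[
\F_\X\eqw^c\begin{cases}\F_\Ca&\text{if $\X$ is $\sigma$-compact,}\\ \F_\Ba&\text{otherwise.}\end{cases}
\]
\end{theorem}

Table \ref{answers} lists the questions of \cite[\S6]{CMV} that we settle. We follow the numbering of the arXiv version of that paper.

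\begin{table}[ht]
\centering
\begin{tabular}{lll}
Problem & Answer & Proved in\\ \hline
6.1 (Westrick) & $\PK\eqw\mlim*\PK_\Ba$ & Theorem \ref{limit}\\
6.2 & $\ScCount_\Ba$ is equivalent to counting a $\boldsymbol\Pi^1_1$ subset of $\N$ & Theorem \ref{count}\\
6.3 & $\CB_\Ba\eqw\ScList_\Ba$ & Theorem \ref{top}\\
6.6 & $\List_{\mathbb R}\eqw\List_\Ca$ & Theorem \ref{lists}\\
6.7 & $\CB_\X\lew\CB_\Ba$ for every $\X$ & Theorem \ref{top}\\
6.8 & $\wScList_\Ca\ltw\wScList_\X\ltw\wScList_\Ba$ for some rich $\X$ & Proposition \ref{weakinter}
\end{tabular}
\caption{Answers to questions from \cite{CMV}.}\label{answers}
\end{table}

The dividing line in Theorem \ref{dichotomy} has a classical precedent: the Cantor-Bendixson rank is a coanalytic rank exactly in the $\sigma$-compact spaces (see \cite{Quo}). The passage to closed copies of $\Ba$ is Hurewicz's theorem, whose effective content was studied by Kechris \cite{Kec77}. Our intermediate examples use the spaces that Gregoriades \cite{Gre} associates with trees.

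Notation and known results are collected in \S\ref{background}. In \S\ref{baire} we prove parts (i) and (iv) of Theorem \ref{main}. Part (ii) and the upper bounds for listing problems are in \S\ref{sigma}. In \S\ref{other} we prove part (iii) and Theorem \ref{dichotomy} and construct the intermediate degrees. Two remaining questions are stated in \S\ref{open}.

\section{Background}\label{background}

\subsection{Closed sets and trees}

We write $\sca(A)$ for the scattered part of a closed set $A$, and $\iso(A)$ for its set of isolated points. The empty set counts as perfect. The size of a countable set $S$ is $\#S\in\N\cup\{\infty\}$, and the elements of $\N\cup\{\infty\}$ are coded by natural numbers.

\begin{remark}\label{basic}
A point of $A$ is in $\sca(A)$ iff it has a countable neighborhood in $A$. Hence $\sca(A\times B)=\sca(A)\times\sca(B)$. The set $\iso(A)$ is dense in $\sca(A)$. So the two sets have the same size, and they coincide when finite.
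\end{remark}

Closed subsets of $\Ba$ and $\Ca$ are given as bodies $[T]$ of trees. Pairs of sequences are coded by interleaving, $p[n]$ is the prefix of $p$ of length $n$, and $\sigma C=\{\sigma p:p\in C\}$. For closed sets $C_n$ put
\[
\textstyle\sum_n C_n=\{0^\N\}\cup\bigcup_n 0^n1C_n .
\]
The point $0^\N$ is scattered in this closed set iff all but finitely many $C_n$ are countable.

We use four ways of turning a statement into a closed set. The first three come from the proofs of \cite[Lemmas 4.18, 4.30 and 4.31]{CMV}.

\begin{lemma}\label{tests}
Let $\varphi$ be a formula with parameters in $\Ba$ and $\N$. From the parameters we can compute nonempty closed sets as follows.
\begin{enumerate}[(i)]
\item For $\varphi\in\Pi^1_1$, a set $N(\varphi)\subseteq\Ba$ that is $\{0^\N\}$ if $\varphi$ holds and perfect otherwise.
\item For $\varphi\in\Pi^1_1$, a set $M(\varphi)\subseteq\Ca$ containing $0^\N$, in which $0^\N$ is scattered iff $\varphi$ holds.
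\item For $\varphi\in\Pi^0_2$, a set $P(\varphi)\subseteq\Ca$ that is $\{0^\N\}$ if $\varphi$ holds and perfect otherwise.
\item For $\varphi\in\Sigma^0_3$, a set $Q(\varphi)\subseteq\Ca$ that is finite if $\varphi$ holds and perfect otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compute a tree $T$ that is well-founded iff $\varphi$ holds, and take $\sum_n([T]\times\Ca)$. For (ii), compute a binary tree $T$ whose body is countable iff $\varphi$ holds \cite[Theorem 2.11]{CMV}, and take $\sum_n[T]$. For (iii), enumerate a set $W$ that is infinite iff $\varphi$ holds, and take $\{x\in\Ca:(\forall i\in W)\ x[i]=0^i\}$. For (iv), enumerate a set $W$ that is cofinite iff $\varphi$ holds, and take $\{x\in\Ca:(\forall i\in W)\ x(i)=0\}$.
\end{proof}

\subsection{Spaces and problems}

Unless we say otherwise, $\X$ is a computable Polish space with metric $d$. Its basic balls $B_n$ have centers in the distinguished dense sequence and positive rational radii. We write $\bar B_n$ for the closed ball with the same center and radius, and $2B_n$, $2\bar B_n$ for the balls of twice that radius. Consider balls with centers $c,c'$ and radii $r,r'$. Their \emph{gap} is $d(c,c')-r-r'$, and they are \emph{formally disjoint} if the gap is positive. The second is \emph{formally included} in the first if $d(c,c')+r'<r$. Both relations are $\Sigma^0_1$.

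Points have Cauchy names. A name for a closed set enumerates basic balls whose union is its complement. A point $x$ is a \emph{$\Pi^0_1(z)$ singleton} if $\{x\}$ has a $z$-computable name. A \emph{compact name} for a compact set enumerates all its finite covers by basic balls. From a compact name we can semidecide emptiness, compute a compact name for the intersection with a given closed set, and compute the point if the set is a singleton.

Following \cite{CMV}, we call $\X$
\begin{itemize}
\item \emph{rich} if $\Ca$ computably embeds into it (the range is then $\Pi^0_1$);
\item \emph{computably $K_\sigma$} if it is the union of a sequence of sets with uniformly computable compact names;
\item \emph{computably non-$K_\sigma$} if $\Ba$ computably embeds into it with $\Pi^0_1$ range.
\end{itemize}
We say that $\X$ \emph{contains a hyperarithmetical closed copy of $\Ba$} if the last condition holds relative to a hyperarithmetical oracle.

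A \emph{list} of $S\subseteq\X$ is a sequence $(b_i,x_i)_i\in(2\times\X)^\N$ with $S=\{x_i:b_i=1\}$. To compute a list it suffices to run countably many processes, each of which either stays silent forever or writes a complete name, so that the points named are those of $S$. The problems in the introduction use these representations. The problems $\PK$ and $\CB$ without subscript take a tree and return the kernel as the largest perfect subtree.

For Weihrauch reducibility, the products $\times$ and $*$, the parallelizations $f^*$ and $\widehat f$, the limit problem $\mlim$ and the choice problems, see \cite{BGP} and \cite[\S2]{CMV}. We write $\lew^z$ for reducibility relative to the oracle $z$, and $f\lew^c g$ if $f\lew^z g$ for some $z$. The problem $\WF$ sends well-founded trees to $1$ and ill-founded trees to $0$. Among the first-order problems (those with codomain $\N$) reducible to $\widehat\WF$, the greatest is $\WF^{u*}$ \cite{SV}.

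\begin{definition}
A sequence of trees $(T^n)_n$ is a \emph{code} for the set $D=\{n:T^n\text{ is well-founded}\}$. Given such a code, $\Card$ returns $\#D$, and $\En$ returns an \emph{enumeration} of $D$, that is, some $e\in\Ba$ with $D=\{n:(\exists i)\ e(i)=n+1\}$.
\end{definition}

If $D$ is defined from $a$ by a fixed $\Pi^1_1$ formula, then a code for $D$ is computable from $a$. The problem $\En$ is a reformulation of $\widehat{\WF_{\mathbb S}}$ from \cite{CMV}. We need the following results of that paper.

\begin{theorem}[\cite{CMV}]\label{known}\leavevmode
\begin{enumerate}[(i)]
\item $\En\times\En\eqw\En\eqw\PK_\Ba\eqw\CB_\Ca$ \textup{(4.6, 4.9, 4.35)}.
\item $\wCB_\X\lew\En$, and $\PK_\X\eqw\En$ if $\X$ is rich \textup{(5.18, 5.21)}.
\item $\CB\eqw\PK\eqw\widehat\WF\lew\mlim*\En$ and $\WF^*\lew\ScCount_\Ba$ \textup{(4.11, 4.26, 4.34)}.
\item If $\X$ computably embeds into $\mathcal Y$ with $\Pi^0_1$ range, then $\F_\X\lew\F_{\mathcal Y}$ for each $\F$ in Theorem \ref{dichotomy} \textup{(5.3, 5.4)}.
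\item Let $\F$ be $\wList$, $\List$ or $\wScList$. Then $\F_\X\lew\F_\Ba$ and $\mathsf{UC}_\Ba\lew\F_\Ba$, while every first-order problem reducible to $\F_\Ca$ is reducible to $\boldsymbol\Pi^0_3\text{-}\mathsf C_\N$ \textup{(3.10 and its proof, 4.31, 4.32, 5.9, 5.19)}.
\end{enumerate}
\end{theorem}

The first half of (ii) is stated there for rich spaces. The general case follows by passing to the disjoint union of $\X$ and $\Ca$. We also use these facts from descriptive set theory.

\begin{theorem}\label{dst}\leavevmode
\begin{enumerate}[(i)]
\item There is a computable bijection from a $\Pi^0_1$ subset of $\Ba$ onto $\X$ \textup{\cite[3E.6]{Mos}}.
\item Being a singleton and being countable are $\Pi^1_1$ properties of a name for a closed set, and every $\Pi^0_1(z)$ singleton is $\Delta^1_1(z)$ \textup{(\cite[2.11, 5.17]{CMV}, \cite[4F.1]{Mos})}.
\item Every nonempty $\sigma$-compact $\Delta^1_1(a)$ set has a $\Delta^1_1(a)$ point, and $\Pi^1_1$ is closed under the quantifier $\exists x\in\Delta^1_1(a)$ \textup{\cite[4F.15, 4D.3]{Mos}}.
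\item If $R\subseteq\Ba\times\N$ is $\Delta^1_1$, then so is $\{n:\{p:R(p,n)\}\text{ is meager}\}$ \textup{\cite{Kec73}}. The set of $p$ with $\omega_1^p=\omega_1^{\mathrm{CK}}$ is comeager \textup{\cite{Tho}}.
\item \textup{(Hurewicz)} A Polish space that is not $\sigma$-compact has a closed subset homeomorphic to $\Ba$ \textup{\cite[7.10]{Kec95}}.
\end{enumerate}
\end{theorem}

The non-reduction $\WF\not\lew\En$ is in \cite{CMV}. We need it in a local form.

\begin{lemma}\label{nowf}
For every $z$, the restriction of $\WF$ to $z$-computable trees is not $\lew^z$-reducible to $\En$.
\end{lemma}
\begin{proof}
Suppose that a reduction sends $T$ to a code for $D_T$. Every string over $\{0\}\cup(D_T+1)$ extends to an enumeration of $D_T$. So $T$ is ill-founded iff the backward functional answers $0$ on $T$ and some such string. This makes the set of indices of ill-founded $z$-computable trees $\Pi^1_1(z)$, whereas it is $\Sigma^1_1(z)$-complete.
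\end{proof}

\section{The Cantor-Bendixson theorem in Baire space}\label{baire}

\subsection{Counting the scattered part}

Fix a bijection $s$ onto $\X$ as in Theorem \ref{dst}(i). Pulling a closed set back along $s$ may create isolated points, so we first select one index for each point that is isolated in the original set.

\begin{lemma}\label{transversal}
From a name $a$ for a closed set $A\subseteq\X$ we can compute closed sets $F_n\subseteq\Ba$ and a code for a set $D$ such that:
\begin{enumerate}[(i)]
\item for $n\in D$, the set $F_n$ is a singleton $\{p_n\}$ and $A\cap B_n=\{s(p_n)\}$;
\item $n\mapsto s(p_n)$ is a bijection from $D$ onto $\iso(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_n=s^{-1}(A\cap\bar B_n)$. Let $I$ be the set of $n$ such that $F_n$ is a singleton $\{p_n\}$ and $s(F_n)\subseteq B_n$. The relation $n\in I$ is $\Pi^1_1$ in $(a,n)$, and $\iso(A)=\{s(p_n):n\in I\}$.

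Fix a $\Pi^1_1$-norm $\|\cdot\|$ on this relation \cite[4B.2]{Mos}. For $n\in I$, write $m\prec n$ if $m\in I$ and $(\|a,m\|,m)$ precedes $(\|a,n\|,n)$ lexicographically. This well-orders $I$, and for $n\in I$ the condition $m\prec n$ is expressed by a fixed $\Sigma^1_1$ formula. Hence
\[
D=\{n\in I:(\forall m)(m\prec n\Rightarrow F_m\cap F_n=\emptyset)\}
\]
is $\Pi^1_1$ uniformly in $a$. It consists of the $\prec$-least index of each isolated point.
\end{proof}

\begin{theorem}\label{count}
For every $\X$ we have $\ScCount_\X\lew\Card\eqw\ScCount_\Ba$. Moreover $\WF^*\ltw\Card\ltw\WF^{u*}$.
\end{theorem}
\begin{proof}
Lemma \ref{transversal} and Remark \ref{basic} give $\ScCount_\X\lew\Card$. Conversely, the scattered part of $\bigcup_n\str nN(n\in D)$ has size $\#D$. We have $\WF^*\lew\Card$ by Theorem \ref{known}(iii). Since $\#D\ge k$ and $\#D=\infty$ are $\Pi^1_1$ statements, $\WF\times\Card$ reduces to $\widehat\WF$, and hence to $\WF^{u*}$.

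We claim that $\WF\times\Card\not\lew\Card$. This gives $\Card\ltw\WF^{u*}$ at once. It also gives $\WF^*\ltw\Card$, because $\WF\times\WF^*\lew\WF^*$.

Suppose that there is a reduction, with forward functional $\Phi$. For an input $b$ and $k\in\N\cup\{\infty\}$, let $\Psi_0(b,k)$ and $\Psi_1(b,k)$ be the two components computed by the backward functional. By the recursion theorem there is a computable input $b$, consisting of a tree $T$ and a code for a set $D$, with the following properties, where $E$ is the set coded by $\Phi(b)$:
\begin{align*}
T\text{ is well-founded}&\iff\Psi_0(b,\infty){\downarrow}=0,\\
j\in D&\iff(\exists k\in\N)\big(k\le\#E\ \wedge\ j\le\Psi_1(b,k){\downarrow}<\infty\big).
\end{align*}
Indeed, the right-hand sides are $\Pi^1_1$ in an index for $b$ (we take them to be false if the index is not total). So from any index we can compute an index for a valid input coding them, and we take a fixed point.

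If $E$ is infinite, then $\Psi_0(b,\infty)$ is not $\WF(T)$. If $\#E=k$ is finite, then $D$ is finite, so $\Psi_1(b,k)=\#D$ and $\{0,\dots,\#D\}\subseteq D$. Both cases are contradictory.
\end{proof}

\subsection{The full decomposition}

When the scattered part is finite, the kernel is obtained by removing finitely many balls. When it is infinite, we can add more scattered points without changing the count, and use them to code the kernel.

\begin{theorem}\label{top}
$\CB_\X\lew\ScList_\Ba$ for every $\X$. Hence $\ScList_\X\lew\CB_\X\lew\CB_\Ba\eqw\ScList_\Ba$.
\end{theorem}
\begin{proof}
Given a name $a$ for $A$, take $F_n$ and $D$ from Lemma \ref{transversal}. By Theorem \ref{known}(ii), compute a code for a set $W$ such that $a$ and any enumeration of $W$ uniformly compute a solution of $\wCB_\X(A)$. The statement that $D$ is infinite is $\Pi^1_1$, so we can compute the closed set
\[
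C=\bigcup_n\str{2n}\big(F_n\times N(n\in D)\big)\ \cup\ \bigcup_n\str{2n+1}N(n\in W\wedge\#D=\infty).
\]
Its scattered points are $\str{2n}(p_n,0^\N)$ for $n\in D$ and, only when $D$ is infinite, $\str{2n+1}0^\N$ for $n\in W$. Thus $\#\sca(C)=\#D=\#\sca(A)$.

Suppose that we are given this number $k$ and a list of $\sca(C)$. If $k=\infty$, the entries with odd first digit yield an enumeration of $W$, and so the kernel of $A$ and a list of $\sca(A)$. If $k$ is finite, we wait for $k$ entries with different first digits. They give the finite set $D$ and the points $p_n$ for $n\in D$. Then $\sca(A)=\{s(p_n):n\in D\}$, and the kernel is $A\setminus\bigcup_{n\in D}B_n$.
\end{proof}

The same case distinction limits what $\CB_\X$ can do. For nonempty $Z\subseteq\Ba$, let $\WF_Z$ be the problem that takes a tree $T$ and returns $\WF(T)$ together with an element of $Z$.

\begin{lemma}\label{finite}
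If $\WF_Z\lew^z\CB_\X$, then there are finitely many $\Pi^0_1(z)$ singletons in $\X$ such that every oracle computing $z$ and these points computes an element of $Z$.
\end{lemma}
\begin{proof}
Let $A_T$ be the closed set to which the reduction sends $T$. If $\sca(A_T)$ were infinite for every $z$-computable $T$, then on these trees $\wCB_\X$ could replace $\CB_\X$. This contradicts Theorem \ref{known}(ii) and Lemma \ref{nowf}.

So $\sca(A_T)$ is finite for some $z$-computable $T$. Its points are isolated in $A_T$. Therefore they are $\Pi^0_1(z)$ singletons, and the kernel of $A_T$ has a $z$-computable name. An oracle that computes $z$ and these points computes a solution of $\CB_\X(A_T)$, and hence an element of $Z$.
\end{proof}

\begin{corollary}
$\WF\times\PK_\Ba\not\lew\CB_\Ba$. Hence $\CB_\Ba\ltw\ScCount_\Ba\times\PK_\Ba$.
\end{corollary}
\begin{proof}
Let $Z$ be the set of enumerations of Kleene's $\mathcal O$. Then $\WF_Z\lew\WF\times\En$, and $Z$ has no hyperarithmetical element. Apply Lemma \ref{finite} and Theorem \ref{dst}(ii). The second assertion follows by Theorem \ref{known}(i)--(iii).
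\end{proof}

The last step of \eqref{chain} amounts to exactly one limit. The proof applies the usual method of forcing the jump to enumerations.

\begin{theorem}\label{limit}
If $\X$ is rich, then $\mlim*\PK_\X\eqw\mlim*\CB_\X\eqw\CB\eqw\PK$.
\end{theorem}
\begin{proof}
We have $\En\eqw\PK_\X\lew\CB_\X\lew\Card\times\En$. By Theorem \ref{known}(iii) and the definition of $*$, it suffices to show that $f\circ g\lew\widehat\WF$ whenever $f\lew\mlim$ and $g\lew\Card\times\En$.

An input $a$ for $f\circ g$ yields an instance of $\Card$, with answer $k$, and a code for a set $D$. For any enumeration $e$ of $D$, the Turing jump $(a\oplus k\oplus e)'$ uniformly computes a solution for $a$. One application of $\widehat\WF$ decides all $\Pi^1_1(a)$ statements about natural numbers, and so gives $k$ and $D$.

We build $e$ from strings $\sigma_0\sqsubset\sigma_1\sqsubset\cdots$ over $\{0\}\cup(D+1)$, starting with the empty string. At step $i$, ask whether some $\tau\sqsupseteq\sigma_i$ over this alphabet makes the $i$-th machine halt on input $i$ with oracle $a\oplus k\oplus\tau$. This is a $\Pi^1_1(a)$ question. If the answer is yes, take the first such $\tau$; otherwise take $\tau=\sigma_i$. Form $\sigma_{i+1}$ by appending $i+1$ to $\tau$ if $i\in D$, and $0$ if not. Then $e=\bigcup_i\sigma_i$ enumerates $D$, and the answers form $(a\oplus k\oplus e)'$.
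\end{proof}

\section{What happens in \texorpdfstring{$\sigma$}{sigma}-compact spaces}\label{sigma}

\subsection{The full decomposition}

For the full problem, no effective witness of $\sigma$-compactness is needed.

\begin{theorem}\label{bottom}
If $\X$ is $\sigma$-compact, then $\CB_\X\lew\CB_\Ca$. Otherwise $\CB_\X\not\lew^c\CB_\Ca$.
\end{theorem}
\begin{proof}
Let $\X$ be $\sigma$-compact and let $a$ be a name for $A$. The relation $A\cap B_n\ne\emptyset$ is $\Sigma^1_1$ in $(a,n)$. Since $A\cap B_n$ is $\sigma$-compact, Theorem \ref{dst}(iii) shows that it is also $\Pi^1_1$.

Now $A\cap B_n$ is a singleton iff it is nonempty and no two formally disjoint balls formally included in $B_n$ both meet $A$. Also, $\#\iso(A)\ge k$ iff there are $k$ pairwise formally disjoint balls with this property. So the relation $\#\sca(A)=k$, for $k\in\N\cup\{\infty\}$, is $\Delta^1_1$ in $(a,k)$. Applying $\En$ to the set $\{\#\sca(A)\}$ gives $\ScCount_\X\lew\En$. Thus $\CB_\X\lew\wCB_\X\times\ScCount_\X\lew\En\times\En\eqw\CB_\Ca$.

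If $\X$ is not $\sigma$-compact, then by Hurewicz's theorem it is computably non-$K_\sigma$ relative to some oracle. Hence $\WF\lew\CB_\Ba\lew^c\CB_\X$, and Lemma \ref{nowf} applies.
\end{proof}

\subsection{Listing countable sets}

For the rest of \S\ref{sigma}, let $\X$ be computably $K_\sigma$, witnessed by $K_0\subseteq K_1\subseteq\cdots$. From a name $a$ for $A$ we get compact names for the sets $A\cap K_i\cap\bar B_n$. All complexity classes are understood uniformly relative to $a$.

We begin with two standard lemmas. For results related to the first, see \cite{Ken}.

\begin{lemma}\label{zero}
From a compact name for $L\subseteq\X$ we can compute a continuous map $e\colon L\to\Ca$ and the closed set $e(L)$. If $L$ is countable, then $e$ is injective and $e^{-1}$ is computable, uniformly in the name.
\end{lemma}
\begin{proof}
Enumerate, with repetitions, the pairs $(U_k^0,U_k^1)$ of finite, possibly empty, unions of basic balls such that $L\subseteq U_k^0\cup U_k^1$ and each ball of $U^0_k$ is formally disjoint from each ball of $U^1_k$. Put $e(x)(k)=i$ if $x\in U^i_k$. From $q\in\Ca$ we get a compact name for
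\[
e^{-1}(q)=L\setminus\bigcup\nolimits_kU_k^{1-q(k)}.
\]
So we can semidecide $q\notin e(L)$, and we can compute $e^{-1}(q)$ when it is a single point.

Let $L$ be countable and let $x\ne y$ be in $L$. Some sphere around $x$ of positive radius less than $d(x,y)$ misses $L$. It splits $L$ into two compact sets at positive distance. Covering them by small balls gives a pair that separates $x$ from $y$.
\end{proof}

\begin{lemma}\label{unique}
Let $m\in\{1,2\}$ and let $R(k,w)$ be $\Pi^0_m$. There is a $\Pi^0_m$ set $D$ of (codes of) triples $(k,w,v)$, all satisfying $R(k,w)$, which contains exactly one triple starting with $k$ whenever $(\exists w)R(k,w)$. In particular, $D$ is coinfinite.
\end{lemma}
\begin{proof}
Write $\neg R(k,w)$ as $(\exists u)S(k,w,u)$ with $S\in\Pi^0_{m-1}$. Put $(k,w,v)$ in $D$ if $R(k,w)$ holds and $v$ is the string of length $w$ whose entry at each $w'<w$ is the least $u$ with $S(k,w',u)$.
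\end{proof}

\begin{theorem}\label{lists}
If $\X$ is computably $K_\sigma$, then $\wList_\X\lew\wList_\Ca$ and $\List_\X\lew\List_\Ca$. Both are equivalences if $\X$ is also rich, for example if $\X=\mathbb R$.
\end{theorem}
\begin{proof}
Let $A$ be countable. Let $R(k,w)$ say that $k\ge1$ and that $w$ codes a number $i\ge k$ together with $k$ pairwise formally disjoint closed basic balls, each meeting $A\cap K_i$. We include in $w$ the computations verifying formal disjointness, so that $R$ is $\Pi^0_1$. Then $(\exists w)R(k,w)$ holds iff $1\le k\le\#A$. The set $D$ given by Lemma \ref{unique} therefore satisfies $\#D=\#A$.

For $t=(k,w,v)$ let $L_t=A\cap K_i$, with $i$ read from $w$. The sets $L_t$ with $t\in D$ are nonempty and cover $A$. Indeed, if $A$ is infinite then the numbers $i$ are unbounded, and if $A$ is finite and nonempty then the triple with $k=\#A$ has $L_t=A$.

Take $e_t$ from Lemma \ref{zero}. Let $C_t=e_t(L_t)$ for $t\in D$, and $C_t=\emptyset$ otherwise. Since $D$ is $\Pi^0_1$, we can compute the countable closed set $C=\sum_tC_t$.

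Given a list of $C$, wait for each entry to show a prefix $0^t1$, and then apply $e_t^{-1}$ to the rest. This lists $A$. Moreover, $C$ is infinite iff $A$ is. If we are told that $\#C=m$ is finite, we wait for $m-1$ distinct entries different from $0^\N$. Their prefixes give all of $D$, and so $\#A$. The converse reductions follow from Theorem \ref{known}(iv).
\end{proof}

\subsection{Listing the scattered part}

A point that is scattered in $A\cap K_i$ need not be scattered in $A$, and the test sets that filter out such points add scattered points of their own. We cannot recognize an added point before starting to write its image. We therefore approximate each output by isolated points of $A$, and stay at the last approximation if the entry turns out to be an added one.

\begin{theorem}\label{sclists}
If $\X$ is computably $K_\sigma$ and $\F$ is $\ScCount$, $\wScList$ or $\ScList$, then $\F_\X\lew\F_\Ca$. This is an equivalence if $\X$ is also rich.
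\end{theorem}
\begin{proof}
Given $A$, put $L_j=A\cap K_i\cap\bar B_n$ for $j=\str{n,i}$, and take $e_j$ from Lemma \ref{zero}.

\smallskip\noindent\emph{Isolated points.}
Call $j=\str{n,i}$ \emph{good} if $L_j\ne\emptyset$ and $A\cap2B_n$ has at most one point. The second condition fails iff two formally disjoint closed balls, formally included in $2B_n$, both meet some $A\cap K_l$. So being good is $\Pi^0_2$. The sets $L_j$ with $j$ good are exactly the singletons of isolated points of $A$. The set
\[
\{j:j\text{ is good and }(\forall j'<j)(j'\text{ is not good or }L_j\cap L_{j'}=\emptyset)\}
\]
is $\Sigma^0_3$ and contains one index for each isolated point. Lemma \ref{unique} now gives a coinfinite $\Pi^0_2$ set $D$ and a bijection from $D$ onto $\iso(A)$ that is computable uniformly in $a$. Let
\[
C^0=\textstyle\sum_tP(t\in D).
\]
Then $\sca(C^0)=\{0^t10^\N:t\in D\}$. This proves the reduction for $\ScCount$. It also shows that a list of $\sca(C^0)$ computes a list of $\iso(A)$.

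\smallskip\noindent\emph{The other scattered points.}
For $j=\str{n,i}$, let $\psi_j$ be the $\Pi^1_1$ statement that $A\cap2\bar B_n$ is countable. Then $\sca(A)=\bigcup\{L_j:\psi_j\text{ holds}\}$. Define
\[
E=\textstyle\sum_j\big(e_j(L_j)\times M(\psi_j)\big),\qquad E_j=0^j1\big(e_j(L_j)\times\{0^\N\}\big).
\]
If $\psi_j$ holds, then $E_j\subseteq\sca(E)$. If it fails, then $E_j\cap\sca(E)=\emptyset$. Compute a binary tree $S$ with $[S]=E$, and the closed set
\[
C^1=E\cup\bigcup_{\tau\in S}\tau\str2Q(|\tau|\le\#D)\subseteq3^\N .
\]
If $D$ is infinite, then $C^1\setminus E$ is countable, so $\sca(C^1)\cap E=\sca(E)$. If $D$ is finite, then every neighborhood in $C^1$ of a point of $E$ is uncountable, and $\sca(C^1)$ is a finite union of finite sets.

The reduction uses $C=\str0C^0\cup\str1C^1$, carried to $\Ca$ by a computable homeomorphism $3^\N\to\Ca$. Note that $\sca(C)$ is infinite iff $\sca(A)$ is.

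\smallskip\noindent\emph{Decoding.}
A list of $\sca(C)$ gives lists of $\iso(A)$ and of $\sca(C^1)$. We copy the first to the output. For each entry $q$ of the second, we run a process that first waits for $q$ to show a prefix $0^j1$.

If $q\in E_j$, then $\psi_j$ holds, because $q$ is scattered. In that case $q=0^j1(e_j(x),0^\N)$ for a unique $x\in L_j\subseteq\sca(A)$, and the algorithm for $e_j^{-1}$ produces points $c_k$ with $d(c_k,x)<2^{-k-2}$. The process runs this algorithm in any case, and in parallel semidecides $q\notin E_j$. In round $k$ it waits for $c_k$ and for a listed point $u_k\in\iso(A)$ such that
\[
d(u_k,c_k)<2^{-k-1}\quad\text{and, if }k>0,\quad d(u_k,u_{k-1})<2^{-k+1}.
\]
If it discovers that $q\notin E_j$, it repeats its last $u_k$ forever, or stays silent if it has none. Once $u_0$ has been found, it starts writing a name for the limit of the effectively Cauchy sequence $(u_k)_k$.

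If $q\notin E_j$, the process is silent or outputs an isolated point of $A$. If $q\in E_j$, then every round ends. Indeed, for $k>0$ we have $d(u_{k-1},x)<2^{-k}+2^{-k-1}<2^{-k+1}$. So in each round every isolated point close enough to $x$ qualifies, and such points exist by Remark \ref{basic}. The output is then $x$.

Thus we list only points of $\sca(A)$. If $D$ is infinite, each of them arises from some $q$. If $D$ is finite, they are all in $\iso(A)$. This proves the reduction for $\wScList$.

For $\ScList$ we are also given $m=\#\sca(C)$. If $m=\infty$, we answer $\infty$. Otherwise we wait for $m$ distinct entries and count those in $\str0C^0$. The converse reductions again follow from Theorem \ref{known}(iv).
\end{proof}

\section{What happens in the other Polish spaces}\label{other}

\subsection{Closed copies of Baire space}

We first record the effective content of the usual construction of a closed copy of $\Ba$. A \emph{scheme} consists of basic balls $V_\sigma$, with centers $c_\sigma$ and radii $r_\sigma\le2^{-|\sigma|}$, and rationals $\varepsilon_\sigma>0$, for $\sigma\in\N^{<\N}$. We require that each $V_{\sigma i}$ is formally included in $V_\sigma$, and that the gap between $V_{\sigma i}$ and $V_{\sigma j}$ exceeds $\varepsilon_\sigma$ for $i\ne j$. Being a scheme is an arithmetical property.

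\begin{lemma}\label{scheme}\leavevmode
\begin{enumerate}[(i)]
\item If $w$ is a scheme, then $\X$ is computably non-$K_\sigma$ relative to $w'$.
\item Let $Y\subseteq\X$ be closed and nonempty. Suppose that $\overline{Y\cap B_n}$ is not compact whenever $B_n$ meets $Y$. Then there is a scheme arithmetical in $\{n:B_n\cap Y\ne\emptyset\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $\iota(p)=\lim_nc_{p[n]}$ is $w$-computable. So is its inverse, since $V_{p[n]}$ is the only ball of level $n$ containing $\iota(p)$. The range of $\iota$ is $\bigcap_n\bigcup_{|\sigma|=n}\bar V_\sigma$.

Fix $x$ and put $\delta_\sigma=d(x,c_\sigma)-r_\sigma$. Then $\delta_{\sigma i}\ge\delta_\sigma$, and $\delta_{\sigma i}+\delta_{\sigma j}>\varepsilon_\sigma$ for $i\ne j$. By induction, on each level the numbers $\delta_\sigma$, with at most one exception, have a positive lower bound. So if they are all positive, their infimum is positive. It follows that $x$ is outside the range iff, for some $n$, it lies in a basic ball having nonnegative gap from every ball of level $n$. The oracle $w'$ enumerates these balls.

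(ii) We use only balls meeting $Y$, starting from one of radius at most $1$. Given $V_\sigma$, the set $Y\cap V_\sigma$ is not totally bounded. So for some rational $\varepsilon>0$ it is not covered by finitely many balls of radius $3\varepsilon$. Such an $\varepsilon$ has the following property. For every finite family of basic balls of radius at most $\varepsilon$, there is a basic ball of radius at most $\min(\varepsilon,2^{-|\sigma|-1})$ that meets $Y$, is formally included in $V_\sigma$, and has gap more than $\varepsilon$ from each member of the family.

This property is uniformly arithmetical in the given set. Let $\varepsilon_\sigma$ be the first positive rational having it, and choose $V_{\sigma0},V_{\sigma1},\dots$ in turn.
\end{proof}

\begin{theorem}\label{hyp}
$\CB_\Ba\lew^z\CB_\X$ for some hyperarithmetical $z$ iff $\X$ contains a hyperarithmetical closed copy of $\Ba$.
\end{theorem}
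\begin{proof}
The right-to-left direction is Theorem \ref{known}(iv), relativized. Suppose that $\CB_\Ba\lew^z\CB_\X$ with $z$ hyperarithmetical.

For $p\in\Ba$, let $R_p$ be the tree of all $\sigma$ such that, for each $n<|\sigma|$, either $\sigma(n)=p(n)$, or $\sigma(n)=0$ and $p(n)>|\sigma|$. The map $p\mapsto R_p$ is computable and $[R_p]=\{p\}$.

\smallskip\noindent\emph{Claim 1. For every oracle $w$, the set $\{p:p\le_{\mathrm T}R_p\oplus w\}$ is meager.}

We show that $G=\{p:\Phi(R_p\oplus w)=p\}$ is nowhere dense for each Turing functional $\Phi$. Let $\sigma$ have length $n$. If no element of $G$ extends $\sigma0$, we have found an open subset of $\sigma\Ba$ that misses $G$. Otherwise take such an element $p$, and let $p^l$ be $p$ with its value at $n$ changed to $l$. Then $R_{p^l}\to R_p$ as $l\to\infty$. So for large $l$ we have $\Phi(R_{p^l}\oplus w)(n)=0\ne p^l(n)$, and this persists in a neighborhood of $p^l$.

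\smallskip\noindent\emph{Claim 2. Let $K\subseteq\X$ be $\sigma$-compact. For comeager many $p$ there is a $\Delta^1_1(p)$ point in $\X\setminus K$.}

Let $w\ge_{\mathrm T}z$ compute compact names for a sequence of sets with union $K$. The closed sets $\str0[R_p]\cup\str1N(T\text{ is well-founded})$ witness $\WF_{\{p\}}\lew^{R_p}\CB_\Ba$. So Lemma \ref{finite} applies to $\X$, with $Z=\{p\}$ and the oracle $R_p\oplus z$. If all the singletons it provides lie in $K$, then $R_p\oplus w$ computes them, and hence computes $p$. By Claim 1 this happens only for a meager set of $p$. Since $z$ is hyperarithmetical, the singletons are $\Delta^1_1(p)$. This proves the claim.

\smallskip
Let $\mathcal G$ be the countable family of partial functions $g$ from $\Ba$ to $\X$ for which the relation ``$p\in\dom g$ and $g(p)\in B_n$'' is $\Delta^1_1$. If $\omega_1^p=\omega_1^{\mathrm{CK}}$, then each $\Delta^1_1(p)$ point has a name $\Phi(p^{(\alpha)})$, where $\Phi$ is a Turing functional and $\alpha$ is a notation for a computable ordinal. So the point is $g(p)$ for some $g\in\mathcal G$. For $g\in\mathcal G$ define the closed set
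\[
Y_g=\X\setminus\bigcup\{B_n:g^{-1}(B_n)\text{ is meager}\}.
\]
Then $g^{-1}(\X\setminus Y_g)$ is meager, and $B_n$ meets $Y_g$ iff $g^{-1}(B_n)$ is nonmeager. By Theorem \ref{dst}(iv), the set of such $n$ is hyperarithmetical.

Let $K$ be the union of those $Y_g$ that are compact. By Claim 2 and Theorem \ref{dst}(iv), there is $g\in\mathcal G$ such that the Borel set $g^{-1}(\X\setminus K)$ is nonmeager, and hence comeager in some $\sigma\Ba$. Replace $g$ by its restriction to $\sigma\Ba$. Then $Y_g\ne\emptyset$.

Suppose that $B_n$ meets $Y_g$. Then $g^{-1}(B_n)$ is comeager in $\tau\Ba$ for some $\tau\sqsupseteq\sigma$. The restriction $h$ of $g$ to $\tau\Ba$ is in $\mathcal G$, and $Y_h\subseteq\overline{Y_g\cap B_n}$. If this closure were compact, we would have $Y_h\subseteq K$. Then $h^{-1}(\X\setminus K)$ would be meager, although it is comeager in $\tau\Ba$. So $Y_g$ satisfies the hypothesis of Lemma \ref{scheme}(ii), and the two parts of that lemma finish the proof.
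\end{proof}

Together with Theorem \ref{top}, this proves Theorem \ref{main}(iii).

\subsection{The classification up to oracles}

Every nonempty Polish space, with any complete metric and dense sequence, is a computable Polish space relative to some oracle. Different choices give continuously equivalent problems, and all the results above relativize.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
An uncountable Polish space contains a copy of $\Ca$, so $\F_\Ca\lew^c\F_\X$ by Theorem \ref{known}(iv). Theorems \ref{known}(v), \ref{count} and \ref{top} give $\F_\X\lew^c\F_\Ba$.

If $\X$ is $\sigma$-compact, it is computably $K_\sigma$ relative to some oracle. Theorems \ref{bottom}, \ref{lists} and \ref{sclists} then give $\F_\X\lew^c\F_\Ca$. Otherwise Hurewicz's theorem and Theorem \ref{known}(iv) give $\F_\Ba\lew^c\F_\X$.

It remains to see that $\F_\Ba\not\lew^c\F_\Ca$, which follows as in \cite{CMV}. For $\CB$, $\ScList$ and $\ScCount$ we have $\WF\lew\F_\Ba$ and $\F_\Ca\lew\En$, so Lemma \ref{nowf} applies. For the other three problems we use Theorem \ref{known}(v). The characteristic function of any arithmetical subset of $\Ba$ reduces to $\mathsf{UC}_\Ba$, and so to $\F_\Ba$. If it reduces continuously to $\F_\Ca$, then it reduces continuously to $\boldsymbol\Pi^0_3\text{-}\mathsf C_\N$, and the set is $\boldsymbol\Sigma^0_4$. But some arithmetical sets are not $\boldsymbol\Sigma^0_4$.
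\end{proof}

For a space with $n$ points, $\CB_\X\eqw^c\mathsf{LPO}^n$ by \cite[Proposition 5.12]{CMV}. The remaining countable spaces give a single degree.

\begin{proposition}
If $\X$ is a countably infinite Polish space, then $\CB_\X\eqw^c\List_\N$.
\end{proposition}
\begin{proof}
All kernels are empty, so $\CB_\X$ is equivalent to $\List_\X$. If $(x_n)_n$ enumerates $\X$ without repetitions, then $A\mapsto\{n:x_n\in A\}$ gives $\List_\X\lew^c\List_\N$.

Conversely, choose distinct points $y_n$ that either form a closed discrete set or converge to a point $y$ different from all of them. Send a closed set $E\subseteq\N$ to $\{y_n:n\in E\}$, adding $y$ in the second case. The size of this set determines $\#E$. Each $y_n$ is isolated in the closure of the sequence, so we can recognize it in a list.
\end{proof}

For computable spaces, a single oracle suffices for the dichotomy for $\CB$.

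\begin{proposition}\label{kleene}
Let $\X$ be an uncountable computable Polish space. Relative to Kleene's $\mathcal O$, the problem $\CB_\X$ is equivalent to $\CB_\Ca$ if $\X$ is $\sigma$-compact, and to $\CB_\Ba$ otherwise.
\end{proposition}
\begin{proof}
The upper bounds need no oracle. If $\X$ is not $\sigma$-compact, it has a scheme, by Hurewicz's theorem and Lemma \ref{scheme}(ii). The set of all $w\oplus w'$ with $w$ a scheme is arithmetical. By Kleene's basis theorem it has an $\mathcal O$-computable element, and Lemma \ref{scheme}(i) applies.

In any uncountable $\X$ there is a scheme indexed by $2^{<\N}$, made of balls that meet the kernel of $\X$. The same argument then shows that $\X$ is rich relative to $\mathcal O$.
\end{proof}

\subsection{Intermediate degrees}

No hyperarithmetical oracle can replace $\mathcal O$ in Proposition \ref{kleene}, even for rich spaces. To show this we use a version of the spaces of \cite{Gre}. For a computable tree $S$ let
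\[
\X_S=\{p+1:p\in[S]\}\cup\{(\sigma+1)0^\N:\sigma\in S\},
\]
where $+1$ acts on each entry. This is a closed subspace of $\Ba$ with a computable dense sequence. We identify $[S]$ with its computably embedded $\Pi^0_1$ copy in $\X_S$.

\begin{theorem}\label{posets}
There are rich computable Polish spaces $\X^I$, indexed by the computable sets $I\subseteq\N$, such that
\[
\CB_{\X^I}\lew\CB_{\X^J}\iff I\subseteq J .
\]
They satisfy $\CB_\Ca\ltw\CB_{\X^I}\ltw\CB_\Ba$, and both reductions remain strict relative to every hyperarithmetical oracle.
\end{theorem}
\begin{proof}
By a theorem of Kleene there is a nonempty $\Pi^0_1$ set $H\subseteq\Ba$ with no hyperarithmetical point. It is perfect, by Theorem \ref{dst}(ii).

Take uniformly $\Delta^0_2$ sets $Z_i$, none of which is computable from finitely many of the others \cite{KP}, with computable approximations $Z_{i,t}$. Let $z_i(n)$ code $Z_i(n)$ and the least $t\ge n$ with $Z_{i,t}[n]=Z_i[n]$. Then $z_i\equiv_{\mathrm T}Z_i$, and the $z_i$ are uniformly $\Pi^0_1$ singletons in $\Ba$. Fix a computable tree $S$ with
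\[
[S]=\str0\Ca\ \cup\ \str1\textstyle\sum_n(H\times\Ba)\ \cup\ \{\str{i+2}z_i:i\in\N\}.
\]
Obtain $S_I$ by deleting the nodes that start with $i+2$ for $i\notin I$, and let $\X^I=\X_{S_I}$. This space is rich and contains a closed copy of $\Ba$. By Theorems \ref{top} and \ref{bottom}, $\CB_\Ca\ltw\CB_{\X^I}\lew\CB_\Ba$, and the first reduction is strict relative to every oracle. If $I\subseteq J$, then $\CB_{\X^I}\lew\CB_{\X^J}$ by Theorem \ref{known}(iv).

For the non-reductions we observe:
\begin{quote}
$(\ast)$ If $z$ is hyperarithmetical, every $\Pi^0_1(z)$ singleton of $\X^J$ is either $z$-computable or equal to $\str{j+2}z_j$ for some $j\in J$.
\end{quote}
Indeed, the points outside $[S]$ are computable. A singleton in $\str0\Ca$ is $z$-computable by compactness. The only hyperarithmetical point in the second part of $[S]$ is $\str10^\N$.

Let $i\in I\setminus J$. For a tree $T$, the closed set
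\[
\str1\textstyle\sum_n(H\times[T])\ \cup\ \{\str{i+2}z_i\}
\]
has two scattered points if $T$ is well-founded, and one otherwise. In both cases $\str{i+2}z_i$ is among them. Thus $\WF_{\{z_i\}}\lew\CB_{\X^I}$. On the other hand, Lemma \ref{finite} and $(\ast)$ with $z=\emptyset$ show that $\WF_{\{z_i\}}\not\lew\CB_{\X^J}$.

Finally, suppose that $\CB_\Ba\lew^z\CB_{\X^J}$ with $z$ hyperarithmetical. We may assume that $z\ge_{\mathrm T}\emptyset'$. By $(\ast)$, all $\Pi^0_1(z)$ singletons of $\X^J$ are then $z$-computable. Let $p\in\Ba$ be a $\Pi^0_1(z)$ singleton with $p\equiv_{\mathrm T}z'$. As in Claim 2 above, $\WF_{\{p\}}\lew^z\CB_\Ba$. Lemma \ref{finite} now gives $p\le_{\mathrm T}z$, a contradiction.
\end{proof}

The computable sets contain a copy of the countable atomless Boolean algebra, and hence of every countable partial order. This completes the proof of Theorem \ref{main}.

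For weak lists, in contrast with Theorem \ref{bottom}, intermediate degrees already occur among $\sigma$-compact spaces.

\begin{proposition}\label{weakinter}
There is a rich $\sigma$-compact computable Polish space $\X$ such that $\wScList_\Ca\ltw\wScList_\X\ltw\wScList_\Ba$.
\end{proposition}
\begin{proof}
Let $p\in\Ba$ be a $\Pi^0_1$ singleton that is not arithmetical, for instance one of the degree of $\emptyset^{(\omega)}$. Take $\X=\X_S$, where $[S]=\str0\Ca\cup\{\str1p\}$. Both reductions hold by Theorem \ref{known}. The space $\X$ is the union of a compact set and a countable set, so the second reduction is strict by Theorem \ref{dichotomy}.

The function $n\mapsto p(n)$ reduces to $\wScList_\X$, by listing the computable instance $\{\str1p\}$. If it reduced to $\wScList_\Ca$, it would reduce to $\boldsymbol\Pi^0_3\text{-}\mathsf C_\N$, and $p$ would be arithmetical.
\end{proof}

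\section{Open problems}\label{open}

Theorem \ref{main}(ii) characterizes reducibility to $\CB_\Ca$ without an oracle. For equivalence with $\CB_\Ba$, our characterization allows a hyperarithmetical one.

\begin{problem}
Which computable Polish spaces satisfy $\CB_\X\eqw\CB_\Ba$ with no oracle?
\end{problem}

Theorem \ref{dichotomy} does not cover the problem $\mathsf{PST}_\X$ of finding some nonempty perfect subset of an uncountable closed set, and we have not settled \cite[Problem 6.5]{CMV}. Its topological form is the following.

\begin{problem}
Is $\mathsf{PST}_\X\eqw^c\mathsf{PST}_\Ca$ for every uncountable Polish space $\X$?
\end{problem}

\end{document}
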